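\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The fractional Fujita dichotomy on $\Hn$]{A short proof of the Fujita dichotomy for the fractional Laplacian on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruno and Papageorgiou proved that the equation
\[
\partial_t u+\Delta^\sigma u=\e^{\beta t}u^\gamma
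\]
on real hyperbolic space has positive global solutions exactly when $\gamma\geq 1+\beta/\lambda_0^\sigma$, where $\lambda_0$ is the bottom of the spectrum of $\Delta$. We give a short proof, in which one explicit supersolution covers the critical exponent and all larger ones. It rests on the bound of the fractional heat kernel by its value at the origin times the ground spherical function. No elliptic equation, Sobolev inequality or two-sided kernel estimate is needed.

The same bound gives short proofs of their fractional Poincar\'e inequality and of their existence theorem for $\Delta^\sigma v-\lambda^\sigma v=v^\gamma$. All the arguments work on symmetric spaces of non-compact type of any rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In $\mathbb{R}^n$, Fujita's exponent $1+2/n$ decides whether small nonnegative data for $\partial_tu+\Delta u=u^\gamma$ produce global solutions \cite{Fuj}. Here and below $\Delta$ is nonnegative. On the real hyperbolic space $\Hn$, $n\geq2$, the spectrum of $\Delta$ starts at $\lambda_0=(n-1)^2/4$ and the linear flow decays exponentially. A threshold reappears when the reaction is multiplied by $\e^{\beta t}$, as it does on bounded domains \cite{Mei}. Bandle, Pozio and Tesei \cite{BPT} located it at $1+\beta/\lambda_0$, and found global solutions at the threshold when $\beta>\frac23\lambda_0$. Wang and Yin \cite{WY} removed this restriction using the solutions of an elliptic equation due to Mancini and Sandeep \cite{MS}.

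\smallskip

Bruno and Papageorgiou \cite{BP} solved the corresponding nonlocal problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+\Delta^\sigma u=\e^{\beta t}|u|^{\gamma-1}u, & t>0,\ x\in\Hn,\\
u(0,\cdot)=f,
\end{cases}
\end{equation}
for bounded continuous $f\geq0$. Our main purpose is to give a short proof of their theorem. In the statement, $\varphi_0$ is the ground spherical function, that is, the radial solution of $\Delta\varphi_0=\lambda_0\varphi_0$ equal to $1$ at the origin.

\begin{maintheorem}\label{thm:A}
Let $\beta>0$, $\sigma\in(0,1)$ and $\gamma^*=1+\beta/\lambda_0^\sigma$.
\begin{itemize}
\item[(i)] For $1<\gamma<\gamma^*$, no nontrivial nonnegative mild solution of \eqref{eq:main} exists for all times, and the solution issued from any $f\not\equiv0$ blows up in finite time.
\item[(ii)] For $\gamma\geq\gamma^*$ there is $\varepsilon>0$ such that, whenever $0\leq f\leq\varepsilon\varphi_0$, problem \eqref{eq:main} has a global classical solution, and
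\[
0\leq u(t,\cdot)\leq2\varepsilon\,\e^{-\lambda_0^\sigma t}\varphi_0,\qquad t\geq0.
\]
\end{itemize}
\end{maintheorem}

The difficult case is $\gamma=\gamma^*$. The usual route to global existence is Weissler's criterion \cite{Wei}, which asks that
\begin{equation}\label{eq:weissler}
\int_0^\infty\e^{\beta t}\|\e^{-t\Delta^\sigma}f\|_\infty^{\gamma-1}\,dt
\end{equation}
be small. For power nonlinearities, the recent general criteria of \cite{CFL,MP} are also of this form. At $\gamma=\gamma^*$ the integrand is at best of order $t^{-3(\gamma-1)/2}$, so the criterion fails when $\beta\leq\frac23\lambda_0^\sigma$. In \cite{BP} this range is reached through a comparison principle and the other two main theorems of that paper, which are as follows.

\begin{maintheorem}\label{thm:B}
Let $\sigma\in(0,1)$, $0\leq\lambda\leq\lambda_0$ and $1<\gamma<\frac{n+2\sigma}{n-2\sigma}$. There is a positive radial function $v$, lying in $L^q$ for every $q\in(2,\infty]$ and in the H\"older space $\CC^{2\sigma+\varepsilon}$ for some $\varepsilon>0$, which satisfies
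\begin{equation}\label{eq:ell}
\Delta^\sigma v-\lambda^\sigma v=v^\gamma
\end{equation}
at every point of $\Hn$. Its energy $\int_{\Hn}(|\Delta^{\sigma/2}v|^2-\lambda^\sigma v^2)\,d\mu$ is finite.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
For $\sigma\in(0,1)$ and $2<q\leq\frac{2n}{n-2\sigma}$ there is $C>0$ with
\[
\int_{\Hn}\big(|\Delta^{\sigma/2}\phi|^2-\lambda_0^\sigma\phi^2\big)\,d\mu\geq C\|\phi\|_q^2,\qquad\phi\in\CC_c^\infty(\Hn).
\]
\end{maintheorem}

Our proof of Theorem~\ref{thm:A} uses neither of them. Let $P_t^\sigma$ be the fractional heat kernel and $o$ the origin. The inversion formula gives at once $P_t^\sigma\leq P_t^\sigma(o)\varphi_0$, and from this we deduce in a few lines that
\begin{equation}\label{eq:keyintro}
\int_0^\infty\e^{\lambda_0^\sigma t}\,\e^{-t\Delta^\sigma}(\varphi_0^\gamma)\,dt\leq A\varphi_0\qquad\text{for every }\gamma>1,
\end{equation}
with $A=A(n,\sigma,\gamma)$. Hence a small multiple of $\e^{-\lambda_0^\sigma t}\varphi_0$ is a supersolution of the integral form of \eqref{eq:main}. The gain over \eqref{eq:weissler} comes from taking the decay $t^{-3/2}$ from the semigroup acting on the nonlinearity, where it is not raised to the power $\gamma-1$.

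We also reprove Theorems~\ref{thm:B} and~\ref{thm:C}, so that all three main results of \cite{BP} are covered. The proofs there go through the sharp kernel estimates of \cite{GS}, a new scale of Sobolev spaces, a fractional radial lemma and Ekeland's principle on a Nehari manifold. Here these are replaced by the kernel bound above and dominated convergence.

\smallskip

Several of the ideas are borrowed. Blow-up is proved by Kaplan's eigenfunction method \cite{Kap}. Supersolutions of the integral equation are used as in \cite{Wei,RS}, and inequalities of the shape \eqref{eq:keyintro} are classical solvability conditions for superlinear elliptic problems \cite{BC,KV}. Barriers built from $\varphi_0$ occur in \cite{BPT,BP} for $\gamma>\gamma^*$. Inserting $|\varphi_\xi|\leq\varphi_0$ in the inversion formula is standard, and is done in \cite[Section 6]{BP} to estimate one part of a Green kernel. The reduction of Theorem~\ref{thm:C} to a bound for the Green operator is that of \cite{BP}, and Theorem~\ref{thm:B} is obtained by the dual variational method \cite{CE}. To our knowledge, the new points are the treatment of the critical exponent by \eqref{eq:keyintro} and the compactness argument of Lemma~\ref{lem:compact}. No result of \cite{BP} is used in the proofs.

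\subsection*{Structure of the paper}
Section~\ref{sec:prel} contains the kernel bound, and Section~\ref{sec:local} the routine local theory. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:blow} and~\ref{sec:global}. Sections~\ref{sec:poinc} and~\ref{sec:ell}, on which it does not depend, prove Theorems~\ref{thm:C} and~\ref{thm:B}. Section~\ref{sec:sym} treats higher rank, including the critical range left open in \cite{BP}.

\section{Preliminaries: analysis on hyperbolic spaces}\label{sec:prel}

We write $\Hn=G/K$ with $G=SO^0(n,1)$ and $K=SO(n)$. The volume is $\mu$, $|x|=d(x,o)$, and $\langle g_1,g_2\rangle=\int g_1g_2\,d\mu$. For radial $\kappa$ we set
\[
g*\kappa(x)=\int_{\Hn}g(y)\,\kappa(y^{-1}x)\,d\mu(y).
\]
The exponent $\sigma\in(0,1)$ is fixed, and $\lesssim$ means inequality up to a constant.

\subsection{Spherical functions and heat kernel}
The facts in this subsection are classical; see \cite[Chapter IV]{Hel} and \cite{AJ}. The spherical functions $\varphi_\xi$, $\xi\in\mathbb{R}$, satisfy $\varphi_\xi(o)=1$ and
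\begin{equation}\label{eq:phi}
|\varphi_\xi|\leq\varphi_0,\qquad0<\varphi_0\leq1,\qquad\varphi_0\in L^q\quad\text{for all }q>2.
\end{equation}
The last property follows from $\varphi_0(x)\lesssim(1+|x|)\e^{-(n-1)|x|/2}$. The product formula $\int_K\varphi_0(xky)\,dk=\varphi_0(x)\varphi_0(y)$ gives
\begin{equation}\label{eq:prod}
g*\varphi_0=\varphi_0*g=\langle g,\varphi_0\rangle\,\varphi_0\qquad\text{for radial }g\geq0.
\end{equation}
The heat kernel $h_s$ is a positive radial probability density, and $\e^{-s\Delta}\varphi_0=\e^{-s\lambda_0}\varphi_0$. With a suitable normalization of the Plancherel density,
\begin{equation}\label{eq:inv}
h_s=\int_0^\infty\e^{-s(\xi^2+\lambda_0)}\varphi_\xi\,\frac{d\xi}{|\mathbf{c}(\xi)|^2},\qquad|\mathbf{c}(\xi)|^{-2}\lesssim\xi^2(1+\xi)^{n-3}.
\end{equation}

\subsection{Fractional heat kernel}
Let $\eta_t$ be the probability density on $(0,\infty)$ whose Laplace transform is $\e^{-tz^\sigma}$. Then
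\begin{equation}\label{eq:sub}
\e^{-t\Delta^\sigma}g=\int_0^\infty\e^{-s\Delta}g\;\eta_t(s)\,ds=g*P_t^\sigma,\qquad P_t^\sigma=\int_0^\infty h_s\,\eta_t(s)\,ds.
\end{equation}
Thus $P_t^\sigma$ is a positive radial probability density, and
\begin{equation}\label{eq:eig}
\e^{-t\Delta^\sigma}\varphi_0=\e^{-t\lambda_0^\sigma}\varphi_0.
\end{equation}

\begin{lemma}\label{lem:kernel}
For every $t>0$ one has $P_t^\sigma\leq P_t^\sigma(o)\,\varphi_0$. Moreover,
\[
c_0:=\int_1^\infty\e^{\lambda_0^\sigma t}P_t^\sigma(o)\,dt<\infty,\qquad\text{and}\qquad P_t^\sigma(o)\lesssim t^{-\frac n{2\sigma}}\quad\text{for }t\leq1.
\]
\end{lemma}

\begin{proof}
Put $m(\xi)=(\xi^2+\lambda_0)^\sigma-\lambda_0^\sigma$, so that $m(\xi)\gtrsim\min(\xi^2,\xi^{2\sigma})$. By \eqref{eq:inv} and \eqref{eq:sub},
\[
\e^{\lambda_0^\sigma t}P_t^\sigma=\int_0^\infty\e^{-tm(\xi)}\varphi_\xi\,\frac{d\xi}{|\mathbf{c}(\xi)|^2}.
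\]
The first claim follows from $|\varphi_\xi|\leq\varphi_0$ and $\varphi_\xi(o)=1$. Integration in $t$ gives
\[
c_0=\int_0^\infty\frac{\e^{-m(\xi)}}{m(\xi)}\,\frac{d\xi}{|\mathbf{c}(\xi)|^2}.
\]
This is finite, since the integrand is bounded near $0$ and decays rapidly at infinity. Finally, $P_t^\sigma(o)\lesssim\int_0^\infty\e^{-t\xi^{2\sigma}}(1+\xi)^{n-1}\,d\xi\lesssim t^{-n/(2\sigma)}$ for $t\leq1$.
\end{proof}

\subsection{H\"older spaces and the pointwise formula}
This subsection serves only to show that mild solutions are classical. For $0\leq b\leq2$, let $\CC^b$ be the usual space of bounded functions of class $\CC^b$, with uniform norms. Thus $\CC^0$ consists of the bounded continuous functions, $\CC^b=\CC^{0,b}$ for $0<b<1$, and $\CC^b=\CC^{1,b-1}$ for $1<b<2$. The Euclidean interpolation inequality, applied on unit balls, gives $\|g\|_{\CC^b}\lesssim\|g\|_\infty^{1-b/2}\|g\|_{\CC^2}^{b/2}$.

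As on any manifold of bounded geometry \cite{CLY}, for $0<s\leq1$ and $j=0,1,2$ one has $|\nabla^jh_s(x)|\leq Cs^{-(n+j)/2}\e^{-|x|^2/(Cs)}$. Since volume grows at most exponentially, it follows that
\begin{equation}\label{eq:mom}
\int_{\Hn}|x|^a\,|\nabla^jh_s(x)|\,d\mu(x)\lesssim s^{(a-j)/2},\qquad a\geq0,\quad0<s\leq1.
\end{equation}

With $P_0^\sigma=\int_0^\infty h_s\,s^{-1-\sigma}ds$ and $c_\sigma=1/|\Gamma(-\sigma)|$, the pointwise formula for the fractional Laplacian is
\begin{equation}\label{eq:pv}
\Delta^\sigma g(x)=c_\sigma\,\mathrm{p.v.}\!\int_{\Hn}\big(g(x)-g(y)\big)P_0^\sigma(y^{-1}x)\,d\mu(y).
\end{equation}

\begin{lemma}\label{lem:holder}
The following statements hold.
\begin{itemize}
\item[(i)] If $0\leq a<1$ and $a<b\leq2$, then $\|\e^{-t\Delta^\sigma}g\|_{\CC^b}\lesssim(1+t^{-\frac{b-a}{2\sigma}})\|g\|_{\CC^a}$.
\item[(ii)] If $2\sigma<b\leq2$ and $g\in\CC^b$, then \eqref{eq:pv} converges at every point, and
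\begin{equation}\label{eq:bal}
\Delta^\sigma g=c_\sigma\int_0^\infty(g-\e^{-s\Delta}g)\frac{ds}{s^{1+\sigma}},\quad\|g-\e^{-s\Delta}g\|_\infty\lesssim\min(1,s^{b/2})\|g\|_{\CC^b}.
\end{equation}
\item[(iii)] If $g\in\CC^0$ and $t>0$, then $\partial_t\e^{-t\Delta^\sigma}g=-\Delta^\sigma\e^{-t\Delta^\sigma}g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s\leq1$. Since $\e^{-s\Delta}1=1$, we may replace $g(y)$ by $g(y)-g(x)$ in the integral for $\nabla^j\e^{-s\Delta}g(x)$, $j=1,2$. Then \eqref{eq:mom} gives
\[
\|\nabla^j\e^{-s\Delta}g\|_\infty\lesssim s^{(a-j)/2}\|g\|_{\CC^a}.
\]
Taking $a=0$ and interpolating, we get $\|\e^{-s\Delta}\|_{\CC^0\to\CC^b}\lesssim s^{-b/2}$. We insert these two bounds in
\[
\e^{-s\Delta}g=\e^{-\Delta}g+\int_s^1\e^{-r\Delta/2}\,\Delta\e^{-r\Delta/2}g\,dr
\]
and obtain $\|\e^{-s\Delta}g\|_{\CC^b}\lesssim(1+s^{-(b-a)/2})\|g\|_{\CC^a}$. By the semigroup property, this also holds for $s\geq1$. Now use \eqref{eq:sub} and, for $\theta>0$,
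\[
\int_0^\infty s^{-\theta}\eta_t(s)\,ds=\frac1{\Gamma(\theta)}\int_0^\infty z^{\theta-1}\e^{-tz^\sigma}dz=C_\theta\,t^{-\theta/\sigma}.
\]

(ii) Let $y\mapsto\tilde y$ be the geodesic symmetry about $x$. It preserves $\mu$, $d(x,y)$ and $h_s(y^{-1}x)$. Hence, in \eqref{eq:pv} and in the integral for $g(x)-\e^{-s\Delta}g(x)$, we may replace $g(x)-g(y)$ by $g(x)-\frac12g(y)-\frac12g(\tilde y)$. By Taylor's formula along the geodesic, this is $O(\min(1,d(x,y)^b)\|g\|_{\CC^b})$. The estimate in \eqref{eq:bal} follows from \eqref{eq:mom}. Since $b>2\sigma$, the symmetrized double integral in $(s,y)$ converges absolutely, and Fubini's theorem gives the identity.

(iii) We use Phillips' theorem \cite{Phi}: if $-\Delta$ generates a strongly continuous contraction semigroup on a Banach space, then on the domain of $\Delta$ the generator of the subordinate semigroup \eqref{eq:sub} is minus the integral in \eqref{eq:bal}. We apply it on the bounded uniformly continuous functions. The function $\e^{-t\Delta^\sigma}g$ is in the domain of $\Delta$ there, because $\int_0^\infty\|\Delta\e^{-s\Delta}g\|_\infty\,\eta_t(s)\,ds<\infty$ by the proof of (i).
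\end{proof}

\section{The Fujita problem}\label{sec:local}

In this section $\beta\geq0$, $\gamma>1$ and $0\leq f\in\CC^0$. We write $u(t)=u(t,\cdot)$ and, for $w\geq0$,
\[
\Phi w(t)=\e^{-t\Delta^\sigma}f+\int_0^t\e^{\beta s}\,\e^{-(t-s)\Delta^\sigma}\big(w(s)^\gamma\big)\,ds.
\]

\begin{definition}
Let $u\geq0$ be continuous on $[0,\tau)\times\Hn$. It is a \emph{mild solution} of \eqref{eq:main} if $u=\Phi u$ pointwise. It is a \emph{classical solution} if each $u(t)$ is bounded, $\partial_tu$ and $\Delta^\sigma u$ exist and are continuous on $(0,\tau)\times\Hn$, the latter being given by \eqref{eq:pv}, and \eqref{eq:main} holds pointwise. It \emph{blows up} at $\tau<\infty$ if $\|u(t)\|_\infty\to\infty$ as $t\to\tau^-$.
\end{definition}

By the semigroup property and Tonelli's theorem, a mild solution satisfies
\begin{equation}\label{eq:restart}
u(t)=\e^{-(t-t_0)\Delta^\sigma}u(t_0)+\int_{t_0}^t\e^{\beta s}\,\e^{-(t-s)\Delta^\sigma}\big(u(s)^\gamma\big)\,ds,\qquad t_0\leq t<\tau.
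\end{equation}
The next two propositions are of a standard kind, and we prove them for completeness.

\begin{proposition}\label{prop:local}
There is a unique maximal mild solution $u$, defined on $[0,\tau_{\max})$, among those bounded on compact time intervals. If $\tau_{\max}<\infty$, it blows up at $\tau_{\max}$. If $w\geq0$ is continuous and $\Phi w\leq w$, then $u\leq w$ wherever both are defined.
\end{proposition}

\begin{proof}
For small $T$, the map $\Phi$ is a contraction of the set of continuous functions on $[0,T]\times\Hn$ with values in $[0,2\|f\|_\infty]$. This gives a local solution.

Let $u$ be any mild solution with $u\leq M$ on $[0,T]\times\Hn$, and set $u_0=0$, $u_{j+1}=\Phi u_j$. Since $\Phi$ is monotone, induction gives $u_j\leq u$, $u_j\leq w$ and
\[
\|u(t)-u_j(t)\|_\infty\leq M\,\frac{(\gamma\e^{\beta T}M^{\gamma-1}t)^j}{j!},\qquad t\leq T.
\]
Thus $u=\lim u_j$, which proves uniqueness and $u\leq w$.

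By \eqref{eq:restart} and the contraction argument, $u$ can be continued from $t_0$ for a time bounded below in terms of upper bounds for $t_0$ and $\|u(t_0)\|_\infty$. Hence $\|u(t)\|_\infty\to\infty$ at a finite $\tau_{\max}$.
\end{proof}

\begin{proposition}\label{prop:reg}
A mild solution $u$ which is bounded on compact time intervals is classical. For small $\varepsilon>0$ it satisfies $u(t)\in\CC^{2\sigma+\varepsilon}$ for all $t\in(0,\tau)$.
\end{proposition}

\begin{proof}
Fix $0<t_0<T<\tau$ and put $F(s)=\e^{\beta s}u(s)^\gamma$. Choose
\[
0<a<\min(1,2\sigma),\qquad2\sigma<b<\min(2,2\sigma+a).
\]
Apply Lemma~\ref{lem:holder}(i), from $\CC^0$ to $\CC^a$, in $u=\Phi u$. It shows that $u(t)$, and hence $F(t)$, is bounded in $\CC^a$ for $t\in[t_0,T]$. Apply it again, from $\CC^a$ to $\CC^b$, in \eqref{eq:restart}. The singularity $(t-s)^{-(b-a)/(2\sigma)}$ is integrable, so $u(t)$ is bounded in $\CC^b$ on compact subintervals of $(t_0,T]$. By Lemma~\ref{lem:holder}(ii) and dominated convergence in \eqref{eq:bal}, $\Delta^\sigma u$ is given by \eqref{eq:pv} and is jointly continuous.

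The same bounds allow us to apply $\Delta^\sigma$ under the integral in \eqref{eq:restart} and then integrate in time. By Fubini's theorem and Lemma~\ref{lem:holder}(iii),
\begin{align*}
\int_{t_0}^t\Delta^\sigma u(r)\,dr&=u(t_0)-\e^{-(t-t_0)\Delta^\sigma}u(t_0)+\int_{t_0}^t\big(F(s)-\e^{-(t-s)\Delta^\sigma}F(s)\big)\,ds\\
&=u(t_0)-u(t)+\int_{t_0}^tF(s)\,ds.
\end{align*}
Differentiation in $t$ gives $\partial_tu=F-\Delta^\sigma u$, which is continuous.
\end{proof}

\section{Blow-up in finite time}\label{sec:blow}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(i)]
Let $u$ be a nonnegative mild solution on $[0,\tau)$ with $u(t_0)\not\equiv0$ for some $t_0$. We show that $\tau<\infty$. Proposition~\ref{prop:local} then gives the blow-up.

The first Dirichlet eigenvalue $\lambda$ of the ball $B(o,R)$ tends to $\lambda_0$ as $R\to\infty$, and $(\gamma-1)\lambda_0^\sigma<\beta$. Choose $R$ so large that $(\gamma-1)\lambda^\sigma\leq\beta$ and $u(t_0)\not\equiv0$ on $B(o,R)$. Let $\phi$ be the positive first eigenfunction, extended by zero and normalized by $\int\phi\,d\mu=1$. The heat kernel dominates the Dirichlet heat kernel of the ball, so $\e^{-s\Delta}\phi\geq\e^{-s\lambda}\phi$. By \eqref{eq:sub},
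\[
\e^{-t\Delta^\sigma}\phi\geq\e^{-t\lambda^\sigma}\phi.
\]
The function $y(t)=\e^{\lambda^\sigma t}\langle u(t),\phi\rangle$ is continuous, and $y(t_0)>0$. Pairing \eqref{eq:restart} with $\phi$ and using Jensen's inequality, we find
\[
y(t)\geq y(t_0)+\int_{t_0}^t\e^{(\beta+\lambda^\sigma)s}\langle u(s)^\gamma,\phi\rangle\,ds\geq y(t_0)+\int_{t_0}^ty(s)^\gamma\,ds=:z(t).
\]
Hence $z'\geq z^\gamma$ on $[t_0,\tau)$, which forces $\tau-t_0\leq y(t_0)^{1-\gamma}/(\gamma-1)$.
\end{proof}

\section{Global existence}\label{sec:global}

\begin{lemma}\label{lem:key}
For every $\gamma>1$, inequality \eqref{eq:keyintro} holds with the finite constant $A=1+c_0\|\varphi_0\|_{\gamma+1}^{\gamma+1}$.
\end{lemma}

\begin{proof}
The constant is finite by \eqref{eq:phi}, since $\gamma+1>2$. For $t\leq1$ we use $\varphi_0^\gamma\leq\varphi_0$ and \eqref{eq:eig}, which give $\e^{\lambda_0^\sigma t}\e^{-t\Delta^\sigma}(\varphi_0^\gamma)\leq\varphi_0$. For $t\geq1$, Lemma~\ref{lem:kernel} and \eqref{eq:prod} give
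\[
\e^{-t\Delta^\sigma}(\varphi_0^\gamma)\leq P_t^\sigma(o)\;\varphi_0^\gamma*\varphi_0=P_t^\sigma(o)\,\|\varphi_0\|_{\gamma+1}^{\gamma+1}\,\varphi_0.
\]
Multiply the last inequality by $\e^{\lambda_0^\sigma t}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(ii)]
Choose $\varepsilon>0$ with $(2\varepsilon)^\gamma A\leq\varepsilon$, and let
\[
w(t)=2\varepsilon\,\e^{-\lambda_0^\sigma t}\varphi_0.
\]
The assumption $\gamma\geq\gamma^*$ means that $\beta-\gamma\lambda_0^\sigma\leq-\lambda_0^\sigma$. If $0\leq f\leq\varepsilon\varphi_0$, then \eqref{eq:eig} and Lemma~\ref{lem:key} yield
\begin{align*}
\Phi w(t)&\leq\e^{-\lambda_0^\sigma t}\Big(\varepsilon\varphi_0+(2\varepsilon)^\gamma\int_0^t\e^{\lambda_0^\sigma(t-s)}\e^{-(t-s)\Delta^\sigma}(\varphi_0^\gamma)\,ds\Big)\\
&\leq\e^{-\lambda_0^\sigma t}\big(\varepsilon+(2\varepsilon)^\gamma A\big)\varphi_0\leq w(t).
\end{align*}
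By Proposition~\ref{prop:local}, the maximal solution satisfies $u\leq w\leq2\varepsilon$, so it is global. By Proposition~\ref{prop:reg}, it is classical.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Fractional Poincar\'e inequality}\label{sec:poinc}

Fix $0\leq\lambda\leq\lambda_0$, and let $L=\Delta^\sigma-\lambda^\sigma$. Its Green operator is
\[
\GG g=\int_0^\infty\e^{-tL}g\,dt=g*k,\qquad k=\int_0^\infty\e^{\lambda^\sigma t}P_t^\sigma\,dt.
\]
For $0<\delta\leq1$ write $k=k_\delta^0+k_\delta^\infty$, splitting the time integral at $t=\delta$. Lemma~\ref{lem:kernel} gives $\|P_t^\sigma\|_r\lesssim t^{-\frac n{2\sigma}(1-\frac1r)}$ for $t\leq1$, and therefore
\begin{equation}\label{eq:k}
k_\delta^\infty\leq C_\delta\,\varphi_0,\qquad\|k_\delta^0\|_r\lesssim\delta^{1-\frac n{2\sigma}(1-\frac1r)}\quad\text{if }\ 0\leq1-\frac1r<\frac{2\sigma}n.
\end{equation}

\begin{proposition}\label{prop:green}
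If $2<q\leq\frac{2n}{n-2\sigma}$, then $\GG$ is bounded from $L^{q'}$ to $L^q$.
\end{proposition}

\begin{proof}
For $q<\frac{2n}{n-2\sigma}$ we have $k_1^0\in L^{q/2}$, and Young's inequality handles this part of the kernel. At the endpoint, the weak Young inequality \cite[\S1.4]{Gra} requires only $k_1^0\in L^{\frac n{n-2\sigma},\infty}$. To check this, note that $k_1^0\leq k_\delta^0+C\delta^{1-n/(2\sigma)}$ and $\|k_\delta^0\|_1\lesssim\delta$. By Chebyshev's inequality,
\[
\mu\{k_1^0>2C\delta^{1-n/(2\sigma)}\}\lesssim\delta^{n/(2\sigma)},\qquad0<\delta\leq1.
\]
This is the required bound for large levels, and $k_1^0\in L^1$ gives it for small ones.

For $k_1^\infty$ it suffices to bound convolution with $\varphi_0$. We recall the argument, a form of the Kunze--Stein phenomenon \cite{Her,APV}. By \eqref{eq:prod} and Schur's test with the function $\varphi_0$, convolution with a radial $\kappa\geq0$ has norm at most $\langle\kappa,\varphi_0\rangle$ on $L^2$. Let $g_1,g_2\geq0$ have norm one in $L^{q'}$. H\"older's inequality on $\Hn\times\Hn$, with exponents $q/2$ and $q/(q-2)$, gives
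\[
\langle g_1*\varphi_0,g_2\rangle\leq\big\langle g_1^{q'/2}*\varphi_0^{q/2},\,g_2^{q'/2}\big\rangle^{2/q}\leq\langle\varphi_0^{q/2},\varphi_0\rangle^{2/q}.
\]
The right-hand side is finite because $q/2+1>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $E$ be the spectral measure of $L\geq0$ on $L^2$. For $\psi\in L^2\cap L^{q'}$,
\begin{equation}\label{eq:spec}
\int_{[0,\infty)}m^{-1}\,d\langle E_m\psi,\psi\rangle=\int_0^\infty\langle\e^{-tL}\psi,\psi\rangle\,dt=\langle\GG\psi,\psi\rangle\lesssim\|\psi\|_{q'}^2.
\end{equation}
By the Cauchy--Schwarz inequality, $|\langle\phi,\psi\rangle|^2\lesssim\langle L\phi,\phi\rangle\|\psi\|_{q'}^2$ for $\phi\in\CC_c^\infty$. Take $\lambda=\lambda_0$ and the supremum over $\|\psi\|_{q'}=1$.
\end{proof}

\section{The semilinear fractional elliptic equation}\label{sec:ell}

Let $\lambda$ and $\gamma$ be as in Theorem~\ref{thm:B}. Put $q=\gamma+1$ and $p=q'=q/\gamma$. Then $1<p<2$ and $1-2/q<2\sigma/n$.

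\begin{lemma}\label{lem:compact}
The operator $\GG\colon L^p_\rad\to L^q_\rad$ is compact.
\end{lemma}

\begin{proof}
Convolution with $k_\delta^0$ has norm at most $\|k_\delta^0\|_{q/2}$, which tends to $0$ with $\delta$ by \eqref{eq:k}. It therefore suffices to treat $k_\delta^\infty$. Let $g_j\rightharpoonup0$ in $L^p_\rad$. Since $k_\delta^\infty\in L^q$, we have $g_j*k_\delta^\infty\to0$ pointwise. By \eqref{eq:k} and \eqref{eq:prod},
\[
|g_j*k_\delta^\infty|\leq C_\delta\langle|g_j|,\varphi_0\rangle\,\varphi_0\lesssim\varphi_0\in L^q.
\]
Dominated convergence gives $g_j*k_\delta^\infty\to0$ in $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Existence.} By Lemma~\ref{lem:compact}, the form $\langle\GG g,g\rangle$ attains its maximum $\Lambda>0$ on the unit ball of $L^p_\rad$. A maximizer $g$ has norm one, and we may take $g\geq0$ because $k>0$. The radial function $\GG g-\Lambda g^{p-1}\in L^q$ annihilates $L^p_\rad$ by the Euler--Lagrange equation, so it vanishes. Since $p-1=1/\gamma$, the nonzero radial function $v=\Lambda^{-1/(\gamma-1)}g^{1/\gamma}\in L^q$ satisfies
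\begin{equation}\label{eq:int}
v=\GG(v^\gamma).
\end{equation}

\emph{Boundedness.} By \eqref{eq:k} and \eqref{eq:prod},
\begin{equation}\label{eq:boot}
v\leq v^\gamma*k_1^0+C\varphi_0.
\end{equation}
Fix $\theta>0$ with $(\gamma-1)/q+\theta<2\sigma/n$. Suppose that $v\in L^s$ with $q\leq s<\infty$, and define $s_1$ by $1/s_1=\max(0,1/s-\theta)$. Then $0\leq\gamma/s-1/s_1<2\sigma/n$, so Young's inequality, \eqref{eq:k} and \eqref{eq:boot} give $v\in L^{s_1}$. After finitely many steps, $v\in L^\infty$. Now $v^\gamma\in L^s$ for all $s\in[p,\infty]$, and \eqref{eq:boot} gives $v\in L^s$ for all $s>2$.

\smallskip

\emph{Regularity.} The right-hand side of \eqref{eq:int} belongs to $L^\infty*L^1+L^p*L^q$. Hence $v$ is continuous, and it is positive because $k>0$. From \eqref{eq:int} we also get
\begin{equation}\label{eq:stat}
v=\e^{-tL}v+\int_0^t\e^{-sL}(v^\gamma)\,ds.
\end{equation}
This says that $\e^{-\lambda^\sigma t}v$ is a bounded mild solution of \eqref{eq:main} with $\beta=(\gamma-1)\lambda^\sigma$. By Proposition~\ref{prop:reg}, $v\in\CC^{2\sigma+\varepsilon}$ and \eqref{eq:ell} holds at every point.

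\smallskip

\emph{Energy.} Let $\alpha=\lambda^{\sigma/2}$, and let $B=\Delta^{\sigma/2}$ as an operator on $L^q$, so that $B^2=\Delta^\sigma$ \cite[\S3.1]{Haa}. Since $v,v^\gamma\in L^q$, differentiating \eqref{eq:stat} at $t=0$ shows that $v$ is in the domain of $B^2$ and
\[
(B+\alpha)(B-\alpha)v=v^\gamma.
\]
The semigroup $\e^{-tB}$ is contractive on $L^1$ and $L^\infty$, and decays exponentially on $L^2$. By interpolation it decays exponentially on $L^p$ and $L^q$. Thus $(B+\alpha)^{-1}=\int_0^\infty\e^{-\alpha t}\e^{-tB}\,dt$ is bounded on both spaces, and $(B-\alpha)v=(B+\alpha)^{-1}v^\gamma\in L^p$. Consequently
\[
|\Delta^{\sigma/2}v|^2-\lambda^\sigma v^2=(B-\alpha)v\cdot(B+\alpha)v\in L^p\cdot L^q\subseteq L^1.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{BP} the solution lies in the completion of $\CC_c^\infty$ for the norm $\|L^{1/2}\cdot\|_2$. So does ours. Let $\psi=v^\gamma\in L^2\cap L^p$. The functions $v_N=\int_0^N\e^{-tL}\psi\,dt$ belong to the $L^2$ domain of $L$, where $\CC_c^\infty$ is dense for that norm, and they increase to $v$. They form a Cauchy sequence, because
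\[
\|L^{1/2}(v_N-v_M)\|_2^2=\int m^{-1}(\e^{-Mm}-\e^{-Nm})^2\,d\langle E_m\psi,\psi\rangle\to0
\]
by \eqref{eq:spec} and dominated convergence.
\end{remark}

\section{Riemannian symmetric spaces of non-compact type}\label{sec:sym}

Let $\mathbb{X}=G/K$ be such a space, with dimension $n$, rank $\ell$, pseudo-dimension $\nu\geq3$ and spectral bottom $\lambda_0>0$. We now read ``radial'' as ``$K$-invariant''. When $\ell\geq2$, the case $\gamma=\gamma^*$, $\beta\leq\frac2\nu\lambda_0^\sigma$ of Theorem~\ref{thm:A} is not covered in \cite[Section 10]{BP}, and neither is Theorem~\ref{thm:B}.

\begin{theorem}
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} hold with $\mathbb{X}$ in place of $\Hn$.
\end{theorem}

\begin{proof}
Properties \eqref{eq:phi} and \eqref{eq:prod} hold on $\mathbb{X}$. So does \eqref{eq:inv}, with $\xi$ ranging over $\mathbb{R}^\ell$, $|\xi|^2$ in place of $\xi^2$, and
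\[
|\mathbf{c}(\xi)|^{-2}\lesssim|\xi|^{\nu-\ell}(1+|\xi|)^{n-\nu};
\]
see \cite{Hel,AJ}. The function $|\xi|^{-2}|\xi|^{\nu-\ell}$ is integrable near the origin of $\mathbb{R}^\ell$ because $\nu>2$, and $|\mathbf{c}(\xi)|^{-2}\lesssim(1+|\xi|)^{n-\ell}$. Hence Lemma~\ref{lem:kernel} holds with the same proof. Lemma~\ref{lem:holder} uses only bounded geometry and the geodesic symmetries. The remaining arguments apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} J.-Ph. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. \textbf{9} (1999), 1035--1091.

\bibitem{APV} J.-Ph. Anker, V. Pierfelice and M. Vallarino, \emph{Schr\"odinger equations on Damek--Ricci spaces}, Comm. Partial Differential Equations \textbf{36} (2011), 976--997.

\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, \emph{The Fujita exponent for the Cauchy problem in the hyperbolic space}, J. Differential Equations \textbf{251} (2011), 2143--2163.

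\bibitem{BC} H. Brezis and X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) \textbf{1-B} (1998), 223--262.

\bibitem{BP} T. Bruno and E. Papageorgiou, \emph{Blow-up exponents and a semilinear elliptic equation for the fractional Laplacian on hyperbolic spaces}, arXiv:2509.12349.

\bibitem{CFL} R. Castillo, R. Freire and M. Loayza, \emph{Global and nonglobal solutions for an abstract semilinear heat equation}, arXiv:2610.04550.

\bibitem{CLY} S. Y. Cheng, P. Li and S.-T. Yau, \emph{On the upper estimate of the heat kernel of a complete Riemannian manifold}, Amer. J. Math. \textbf{103} (1981), 1021--1063.

\bibitem{CE} F. H. Clarke and I. Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. \textbf{33} (1980), 103--116.

\bibitem{Fuj} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

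\bibitem{GS} P. Graczyk and A. St\'os, \emph{Transition density estimates for stable processes on symmetric spaces}, Pacific J. Math. \textbf{217} (2004), 87--100.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{Haa} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Her} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem{Kap} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb{H}^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 635--671.

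\bibitem{MP} G. Meglioli and F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.

\bibitem{Mei} P. Meier, \emph{On the critical exponent for reaction-diffusion equations}, Arch. Rational Mech. Anal. \textbf{109} (1990), 63--71.

\bibitem{Phi} R. S. Phillips, \emph{On the generation of semigroups of linear operators}, Pacific J. Math. \textbf{2} (1952), 343--369.

\bibitem{RS} J. C. Robinson and M. Sier\.z\k{e}ga, \emph{Supersolutions for a class of semilinear heat equations}, arXiv:1111.0258.

\bibitem{WY} Z. Wang and J. Yin, \emph{A note on semilinear heat equation in hyperbolic space}, J. Differential Equations \textbf{256} (2014), 1151--1156.

\bibitem{Wei} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

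\end{thebibliography}

\end{document}
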